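\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof#1:} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{\textbf{Admission Control for Heavy-Tailed Workload: All Growth Regimes, Uniformly in Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the infinite source Poisson model with heavy-tailed sessions when the arrival rate is regulated by feedback from the cumulative workload. Budhiraja, Pipiras and Song proved a Gaussian limit theorem for this model, on bounded time intervals and for a bounded window of growth rates. We show that their window is the largest possible for their centering. With a different centering, we obtain functional limit theorems for every growth rate and every regularly varying session tail of index in $(1,2)$. The theorems remain valid at times tending to infinity arbitrarily fast. Each controlled system has a steady state, and the rescaled steady states converge to a stationary Ornstein-Uhlenbeck process driven by fractional Brownian motion, the intermediate Telecom process or a stable L\'evy motion, according to the growth rate. We also prove moment stabilization for the controlled system itself and, for generic parameters, find the order at which it breaks down.

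\medskip\noindent\textbf{AMS subject classifications:} 60F17, 60G22, 60G52, 60K25, 90B15.

\noindent\textbf{Keywords:} Poisson random measures, heavy tails, admission control, fractional Ornstein-Uhlenbeck process, Telecom process, interchange of limits.
\end{abstract}

\section{Introduction}

In the infinite source Poisson model of data traffic, sessions begin at random times and each supplies work at unit rate for a random duration $\tau$. Kurtz \cite{K} allowed the arrival intensity to depend on the past workload, and proved a law of large numbers and a central limit theorem with the law of $\tau$ held fixed. When the intensity is constant, $\tau$ is heavy tailed and time is rescaled, there are three possible limits. Fast growth of the arrival rate gives fractional Brownian motion and slow growth gives a stable L\'evy motion \cite{MRRS,RB}. Between them lies the intermediate Telecom process \cite{GK,KT}.

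Budhiraja, Pipiras and Song \cite{BPS} combined feedback with this rescaling. In their $n$th system session lengths are divided by $n$, and sessions arrive at each of $d$ stations at rate
\begin{equation}\label{rate}
\lambda_n\exp\{-g(\bar Y_n(t)-bt)\}.
\end{equation}
Here $\bar Y_n$ is the scaled cumulative workload averaged over the stations, $b>0$ is the target slope and $g$ is the admission control policy. They take
\begin{equation}\label{pareto}
\PP(\tau>x)=(1+\theta x)^{1-\beta},\quad 2<\beta<3,\qquad \lambda_n=n^\alpha,
\end{equation}
and assume that $g(0)=0$, that $g'$ lies between two positive constants and that $g''$ is bounded. Their main result (Theorem 2.3 in the arXiv version) is a functional central limit theorem for
\begin{equation}\label{window}
\beta-1<\alpha<\min\{3\beta-5,\,5-\beta\}.
\end{equation}
They then show that the station average of the limit process has bounded variance and, if $b=\EE\tau$, approaches a stationary fractional Ornstein-Uhlenbeck process. We know of no later extension of these results.

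Two questions remain. The first is what happens outside \eqref{window}, a window that shrinks to a point as $\beta\downarrow2$ or $\beta\uparrow3$. The second concerns the purpose of the control, which is to stabilize the system for all time. Since \cite{BPS} lets $n\to\infty$ first, it gives no information about the fluctuations of the $n$th system at large times. We answer both questions under the following assumption, which is in force throughout and covers the setting of \cite{BPS}.

\begin{assumption}
(i) The distribution $F$ of $\tau$ has a density on $(0,\infty)$, and $\bar F=1-F$ is regularly varying with index $-\gamma$, where $1<\gamma<2$. We put $a=\EE\tau$.

(ii) The function $g$ is continuously differentiable, $g'>0$, $g(+\infty)=+\infty$, and $g(x)\ge -L(1+|x|)$ for $x\le0$ and some $L$. There is $K\in\RR$ with $g(K)=\log(a/b)$.

(iii) $1\le\lambda_n\to\infty$, and $\chi_n:=\lambda_n\bar F(n)\to\chi\in[0,\infty]$.
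\end{assumption}

The convergence of $\chi_n$ always holds along a subsequence, so no growth rate is excluded. In the case \eqref{pareto} we have $\gamma=\beta-1$, and our results give the following picture.
\begin{center}
\begin{tabular}{ccl}
growth rate & size of fluctuations & driving noise\\ \hline
$0<\alpha<\beta-1$ & $n^{-\alpha(\beta-2)/(\beta-1)}$ & $(\beta-1)$-stable L\'evy motion\\
$\alpha=\beta-1$ & $n^{2-\beta}$ & intermediate Telecom process\\
$\alpha>\beta-1$ & $n^{-(\alpha+\beta-3)/2}$ & fractional Brownian motion
\end{tabular}
\end{center}
Theorem \ref{clt} is the limit theorem on bounded intervals, and Proposition \ref{center} shows that the upper bound in \eqref{window} cannot be removed without changing the centering. Theorem \ref{mom} treats moment stabilization for the $n$th system. Theorem \ref{ou} gives the stationary limit at arbitrary times $T_n\to\infty$ and in steady state.

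We center at the solution of Kurtz's fluid equation for the $n$th session distribution. The main step is then an estimate of the correct order that is uniform in time. It combines a last-exit argument in the manner of Loynes \cite{L} with a contraction estimate for the memory of the system and maximal inequalities for the noise. The limiting noises are those of the uncontrolled model \cite{KT,MRRS}. The idea that large workloads are caused by a minimal number of simultaneous long sessions comes from the theory of uncontrolled fluid queues \cite{BZ,RS}.

Section 2 contains the model and all the statements. The law of large numbers is proved in Section 3, the limit theorem in Section 4, the moment bounds in Section 5 and the long-time results in Section 6. The appendix collects three estimates that are used repeatedly.

We write $\|\cdot\|_p$ for the norm in $L^p(\PP)$, and $\|\phi\|_{p,*}=\sup_t\|\phi(t)\|_p$. A bar over an indexed family denotes the average over the $d$ stations. Paths and integrands on $[0,\infty)$ are extended by zero to negative times. For a path $w$ and an interval $I$ of length $|I|$, put
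\[
\osc(w,I)=\sup_{s,t\in I}|w(t)-w(s)|,\qquad [w]_t=\sup_{s\le t}\frac{|w(t)-w(s)|}{1+t-s}.
\]
Positive constants $C,c$ may change from line to line. They do not depend on time, nor on $n$ unless $n$ has been fixed.

\section{Model Formulation and Main Results}

\subsection{Scaled System}
Let $m_n=\lambda_n/n$, let $\nu_n$ be the law of $\tau/n$, and put $h=ae^{-g}$. Thus $h'<0$, $h(K)=b$ and $h(+\infty)=0$. Let $\xi_{n,1},\dots,\xi_{n,d}$ be independent Poisson random measures on $\RR\times(0,\infty)^2$ with intensity $a^{-1}\lambda_n\,ds\,dy\,\nu_n(dr)$. A point $(s,y,r)$ with $s\ge0$ is admitted, as a session of length $r$ beginning at time $s$, if $y\le h(D_n(s))$. The scaled workloads are
\begin{equation}\label{model}
\begin{split}
Y_{n,i}(t)&=\frac1{m_n}\int 1_{\{0\le s\le t,\ y\le h(D_n(s))\}}\,(r\wedge(t-s))\,\xi_{n,i}(ds,dy,dr),\\
D_n(t)&=\bar Y_n(t)-bt.
\end{split}
\end{equation}
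Since $D_n(s)\ge-bs$, only finitely many points are relevant on a bounded interval. Hence \eqref{model} has a unique solution, which is continuous and adapted. The arrival intensity is \eqref{rate}, and the lengths of successively admitted sessions are i.i.d.\ with law $\nu_n$. So this is the model of \cite{BPS}, constructed by thinning instead of a time change.

Define deterministic functions $U_n(t)=u_n(t)+bt$ and $U(t)=u(t)+bt$ by
\begin{equation}\label{fluid}
U_n(t)=\int_0^t h(u_n(s))\,\frac{\EE[\tau\wedge n(t-s)]}{a}\,ds,\qquad U(t)=\int_0^t h(u(s))\,ds.
\end{equation}
Both equations have unique global solutions, since $h$ is locally Lipschitz and $0\le U_n(t),U(t)\le\int_0^th(-bs)\,ds$ a priori. The function $u$ solves $\dot u=h(u)-b$, so it moves monotonically from $0$ towards its limit $K$.

If $\chi>0$, set $\ell_n=1$. If $\chi=0$, choose $\ell_n$ with $\lambda_n\bar F(n\ell_n)=1$ for large $n$; then $\ell_n\to0$ and $n\ell_n\to\infty$. The normalization is
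\[
\sigma_n=\begin{cases}\sqrt{\chi_n}/m_n,&\chi>0,\\ \ell_n/m_n,&\chi=0,\end{cases}
\qquad Z_{n,i}=\frac{Y_{n,i}-U_n}{\sigma_n}.
\]
Because $x\bar F(x)\to0$, we have $\sigma_n\to0$, and $m_n\to\infty$ if $\chi>0$. Also $\sigma_n\ge c/\lambda_n$. We call an exponent $p$ \emph{admissible} if $2\le p<\infty$ in the case $\chi>0$, and if $1<p<\gamma$ in the case $\chi=0$.

\subsection{Main Results}

\begin{proposition}\label{det}
Let $0<\rho<\gamma-1$. For all large $n$, $\sup_{t\ge0}|U_n(t)-U(t)|\le Cn^{-\rho}$, and $u_n(t)\to K$ as $t\to\infty$.
\end{proposition}

\begin{theorem}\label{lln}
If $p$ is admissible, then for all large $n$,
\[
\sup_{t\ge0}\big\|\,|\bar Y_n(t)-U_n(t)|\wedge1\big\|_p\le C\sigma_n .
\]
\end{theorem}

To describe the limits, let $\mu(dr)=\gamma r^{-\gamma-1}dr$ on $(0,\infty)$ and, for $t\in\RR$,
\[
k_t(s,r)=\int_0^t1_{[s,s+r]}(v)\,dv,\qquad k^0_t(s,r)=r\,(1_{\{s\le t\}}-1_{\{s\le0\}}).
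\]
Given a bounded $\psi:\RR\to[0,\infty)$, let $R_1,\dots,R_d$ be independent copies of the following process.
\begin{itemize}
\item If $\chi=\infty$: $\int k_t\,d\Sigma$, where $\Sigma$ is a Gaussian random measure with control measure $\psi(s)ds\,\mu(dr)$.
\item If $0<\chi<\infty$: $\chi^{-1/2}\int k_t\,d\tilde N$, where $\tilde N$ is a compensated Poisson random measure with intensity $\chi\psi(s)ds\,\mu(dr)$.
\item If $\chi=0$: $\int k^0_t\,d\tilde N$, where $\tilde N$ is a compensated Poisson random measure with intensity $\psi(s)ds\,\mu(dr)$.
\end{itemize}
We write $R^0_i$ for the choice $\psi_0(s)=a^{-1}h(u(s))1_{\{s\ge0\}}$, and $R_i^\infty$ for $\psi_\infty\equiv b/a$. The process $R_i^\infty$ has stationary increments. In the three cases it is, respectively, a fractional Brownian motion with Hurst parameter $(3-\gamma)/2$, an intermediate Telecom process, and a spectrally positive $\gamma$-stable L\'evy motion.

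The symbol $\Rightarrow$ denotes convergence in distribution. It refers to the local uniform topology if $\chi>0$, and to the product of Skorohod $M_1$ topologies if $\chi=0$.

\begin{theorem}\label{clt}
For every $\chi\in[0,\infty]$, $(Z_{n,1},\dots,Z_{n,d})\Rightarrow(Z_1,\dots,Z_d)$, where
\begin{equation}\label{sde}
Z_i(t)=R^0_i(t)+\int_0^th'(u(s))\bar Z(s)\,ds,\qquad i=1,\dots,d.
\end{equation}
\end{theorem}

Under \eqref{pareto} with $\alpha>\beta-1$, we have $\sigma_n\sim\theta^{(1-\beta)/2}n^{-(\alpha+\beta-3)/2}$, and $\theta^{(1-\beta)/2}(Z_1,\dots,Z_d)$ is the limit found in \cite{BPS}. The centering used there is $U+n^{2-\beta}V$, where
\[
V(t)=\int_0^th'(u(s))V(s)\,ds-\theta^{2-\beta}\int_0^t\frac{h(u(s))}{(t-s)^{\beta-2}}\,ds.
\]

\begin{proposition}\label{center}
Assume \eqref{pareto}, and let $g$ have a bounded second derivative. For each $t>0$, as $n\to\infty$,
\[
\sup_{s\le t}|U_n(s)-U(s)-n^{2-\beta}V(s)|\asymp n^{-\min\{1,\,2\beta-4\}}.
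\]
Consequently, for $\alpha>\beta-1$, Theorem \ref{clt} holds with $U+n^{2-\beta}V$ in place of $U_n$ if and only if $\alpha<\min\{3\beta-5,5-\beta\}$.
\end{proposition}

The next result concerns moments of the controlled system. The number $c_n=bdm_n$ is the number of simultaneously active sessions that supply work at exactly the target rate.

\begin{theorem}\label{mom}
(a) Suppose that $m_n\to\infty$, as is automatic when $\chi>0$. For every admissible $p$,
\[
\limsup_{n\to\infty}\ \sup_{t\ge0}\EE|\bar Z_n(t)|^p<\infty.
\]
(b) Fix $n$. Then $\sup_{t\ge0}\EE|\bar Y_n(t)-bt|^p$ is finite if $0<p<\lceil c_n\rceil(\gamma-1)$. If $c_n$ is not an integer, it is infinite for $p>\lceil c_n\rceil(\gamma-1)$.
\end{theorem}

The threshold in (b) does not depend on the policy $g$. We do not determine the threshold when $c_n$ is an integer, nor what happens at the critical exponent.

Finally, let $\kappa=-h'(K)=bg'(K)$ and define
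\[
Z_\infty(t)=\kappa\int_{-\infty}^te^{-\kappa(t-s)}\big(\bar R^\infty(t)-\bar R^\infty(s)\big)\,ds .
\]
The integral converges because $\EE|\bar R^\infty(s)|\le C(1+|s|)$. This process is the stationary solution of $dZ_\infty=-\kappa Z_\infty\,dt+d\bar R^\infty$.

\begin{theorem}\label{ou}
(a) For every sequence $T_n\to\infty$, $\bar Z_n(T_n+\cdot)\Rightarrow Z_\infty$.

(b) For each $n$, the law of $D_n(T+\cdot)$ converges in total variation, as $T\to\infty$, to the law of a stationary process $D_n^*$. Moreover, $\sigma_n^{-1}(D_n^*-K)\Rightarrow Z_\infty$ as $n\to\infty$.

(c) If $\chi>0$ and $T_n\to\infty$, then
\[
\lim_{n\to\infty}\EE\bar Z_n(T_n)^2=\lim_{n\to\infty}\frac{\EE(D_n^*(0)-K)^2}{\sigma_n^2}=\frac{b\,\Gamma(2-\gamma)}{ad\,(\gamma-1)\,\kappa^{3-\gamma}}.
\]
\end{theorem}

\section{Law of Large Numbers}

Let $\tilde\xi_{n,i}$ be the compensated version of $\xi_{n,i}$. For a locally bounded predictable process $\phi\ge0$ and $B\subset(0,\infty)$, put
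\[
A_{n,i}[\phi;B](t)=\frac1{m_n}\int1_{\{0\le s\le t,\ y\le\phi(s),\ r\in B\}}\,(r\wedge(t-s))\,\tilde\xi_{n,i}(ds,dy,dr).
\]
We omit $B$ when $B=(0,\infty)$, and write $A_{n,i}=A_{n,i}[h(D_n)]$. Let $\eta$ be a random variable with density $\bar F/a$, and define the memory operator
\[
G_n\phi(t)=\int_0^t\PP(\eta>n(t-s))\,\phi(s)\,ds .
\]
Since $\EE[\tau\wedge x]=a\PP(\eta\le x)$, equations \eqref{model} and \eqref{fluid} read
\begin{align}
Y_{n,i}(t)&=\int_0^th(D_n(s))\,ds-G_n[h(D_n)](t)+A_{n,i}(t),\label{Ydec}\\
U_n(t)&=\int_0^th(u_n(s))\,ds-G_n[h(u_n)](t).\label{Udec}
\end{align}
As $h'$ is continuous and negative, for each compact set $J$ there is $c>0$ such that
\begin{equation}\label{drift}
\sgn(z)\,(h(x+z)-h(x))\le-c\,(|z|\wedge1),\qquad x\in J,\ z\in\RR.
\end{equation}

\pf{ of Proposition \ref{det}}
By \eqref{Udec}, \eqref{drift} and Lemma \ref{comp},
\begin{equation}\label{detb}
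|u_n(t)-u(t)|\wedge1\le C\,\big[G_n[h(u_n)]\big]_t .
\end{equation}
Up to the first time at which $|u_n-u|=1$, the function $h(u_n)$ is bounded by a constant. Up to that time, Lemma \ref{memory} with a large $p$ bounds the right side by $Cn^{-\rho}$. For large $n$ that time is therefore infinite, and the first claim follows.

Let $\delta=\limsup_{t\to\infty}|u_n(t)-K|$ and $\epsilon>0$. Write $h(u_n)=\phi_1+\phi_2$, where $\phi_1$ is bounded and eventually equal to $b$, and $|\phi_2|\le C(\delta+\epsilon)$. The derivative of $G_n\phi_1$ is $\phi_1(t)-\EE\phi_1(t-\eta/n)$, which is bounded and tends to zero as $t\to\infty$. Hence $[G_n\phi_1]_t\to0$. Now \eqref{detb} and Lemma \ref{memory} give $\delta\le Cn^{-\rho}(\delta+\epsilon)$. So $\delta=0$ for large $n$. \done

The arrival intensity need not be bounded. The next lemma controls it uniformly in time.

\begin{lemma}\label{low}
There are $x_0,c>0$ such that, for all $n$ and all $t,x\ge0$,
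\begin{equation}\label{lowtail}
\PP(D_n(t)<-x_0-x)\le e^{-c\lambda_nx}.
\end{equation}
Moreover, $\sup_n\|h(D_n)\|_{q,*}<\infty$ for every $q<\infty$.
\end{lemma}

\pf{}
Take $x_1>|K|$, so that $h_1:=h(-x_1)>b$, and take $r_0$ with $h_1\EE(\tau\wedge r_0)>ab$. Suppose that $D_n(t)<-x_1$, and let $s$ be the last time before $t$ at which $D_n=-x_1$. On $(s,t]$ every point with $y\le h_1$ is admitted. Such a point, if it arrives by time $t-r_0/n$, adds at least $(nr\wedge r_0)/(d\lambda_n)$ to $\bar Y_n(t)-\bar Y_n(s)$.

Let $S(v)$ be the sum of these quantities over all points with $y\le h_1$ and arrival time in $[t-r_0/n-v,\,t-r_0/n]$. Then
\[
D_n(t)\ge-x_1-br_0-\sup_{v\ge0}\,(bv-S(v)).
\]
The process $S$ is compound Poisson with rate $d\lambda_nh_1/a$ and jumps distributed as $(\tau\wedge r_0)/(d\lambda_n)$. Thus $\exp\{\vartheta d\lambda_n(bv-S(v))\}$ is a supermartingale whenever
\begin{equation}\label{lund}
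\vartheta ab\le h_1\,\EE\big(1-e^{-\vartheta(\tau\wedge r_0)}\big).
\end{equation}
This holds for small $\vartheta>0$, and the maximal inequality gives \eqref{lowtail} with $c=\vartheta d$.

The last assertion is trivial if $h$ is bounded. Otherwise, \eqref{lund} holds for any prescribed $\vartheta$ once $x_1$ is large. Taking $\vartheta>qL$ and using $h(x)\le Ce^{L|x|}$ completes the proof. \done

\pf{ of Theorem \ref{lln}}
Put
\[
z_n=D_n-u_n,\qquad \Delta_n=h(D_n)-h(u_n),\qquad w_n=\bar A_n-G_n\Delta_n .
\]
By \eqref{Ydec} and \eqref{Udec}, $z_n(t)=\int_0^t\Delta_n\,ds+w_n(t)$. For large $n$ the functions $u_n$ take values in a fixed compact set, so Lemma \ref{comp} gives
\begin{equation}\label{zw}
|z_n(t)|\wedge1\le C[w_n]_t .
\end{equation}
By Lemma \ref{low}, Lemma \ref{memory}, Lemma \ref{noise}(a) and \eqref{dyadic}, there is $\rho>0$ such that
\begin{equation}\label{wb}
\|[w_n]_t\|_p\le C\sigma_n+Cn^{-\rho}\|\Delta_n\|_{p,*}.
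\end{equation}
Increase $x_0$ so that $u_n\ge-x_0$. Since $h$ is bounded on $[-x_0-1,\infty)$,
\[
|\Delta_n|\le C(|z_n|\wedge1)+h(D_n)1_{\{D_n<-x_0-1\}}.
\]
By Lemma \ref{low} and the Cauchy-Schwarz inequality, the last term has $L^p$ norm at most $Ce^{-c\lambda_n}\le C\sigma_n$. Therefore
\[
\|\Delta_n\|_{p,*}\le C\sigma_n+Cn^{-\rho}\|\Delta_n\|_{p,*}.
\]
The left side is finite by Lemma \ref{low}, so for large $n$ the last term can be absorbed. Together with \eqref{wb}, this gives
\begin{equation}\label{key}
\|\Delta_n\|_{p,*}+\sup_{t\ge0}\|[w_n]_t\|_p\le C\sigma_n .
\end{equation}
The theorem follows from \eqref{zw}. \done

\section{Central Limit Theorem}

Subtracting \eqref{Udec} from \eqref{Ydec} gives
\begin{equation}\label{lin}
Z_{n,i}(t)=\frac{A_{n,i}(t)}{\sigma_n}+\int_0^th'(u(s))\bar Z_n(s)\,ds+\frac{\mathcal E_n(t)}{\sigma_n},
\end{equation}
where $\mathcal E_n(t)=\int_0^t(\Delta_n-h'(u)z_n)\,ds-G_n\Delta_n(t)$.

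\pf{ of Theorem \ref{clt}}
The solution of \eqref{sde} with input $(x_1,\dots,x_d)$ in place of $(R_1^0,\dots,R_d^0)$ has coordinates $x_i+\Psi\bar x$, where
\[
\Psi x(t)=\int_0^th'(u(s))\exp\Big\{\int_s^th'(u(v))\,dv\Big\}x(s)\,ds .
\]
Convergence in $M_1$ implies locally bounded convergence almost everywhere. So $\Psi$ is continuous from either of our topologies to the local uniform one. Addition is $M_1$-continuous at pairs with one continuous member \cite[Section 12.7]{W}. The theorem now follows from \eqref{lin}, the continuous mapping theorem, and Lemmas \ref{rem} and \ref{noiseconv} below with $T_n=0$. \done

In the next two lemmas $M\ge1$ is fixed, and either $T_n\equiv0$ or $T_n\to\infty$. The second case is needed in Section 6.

\begin{lemma}\label{rem}
Let $I_n=[T_n-M,T_n+M]$. Then $\sup_{I_n}|\bar Z_n|$ is bounded in probability, and $\osc(\mathcal E_n,I_n)/\sigma_n\to0$ in probability.
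\end{lemma}

\pf{}
The triangle inequality gives $[w_n]_s\le(2+4M)[w_n]_{T_n+M}$ for $s\in I_n$. The first claim then follows from \eqref{zw}, \eqref{key} and $\sigma_n\to0$. Next,
\[
\Delta_n-h'(u)z_n=z_n\int_0^1\big(h'(u_n+xz_n)-h'(u)\big)\,dx.
\]
This is $o_P(\sigma_n)$ uniformly on $I_n$, by the first claim, Proposition \ref{det} and the continuity of $h'$. Finally, $\|\osc(G_n\Delta_n,I_n)\|_p\le Cn^{-\rho}\sigma_n$ by Lemma \ref{memory} and \eqref{key}. \done

\begin{lemma}\label{noiseconv}
Let $R_{n,i}(t)=\sigma_n^{-1}(A_{n,i}(T_n+t)-A_{n,i}(T_n))$. On $[-M,M]$,
\[
(R_{n,1},\dots,R_{n,d},\bar R_n)\Rightarrow(R_1,\dots,R_d,\bar R),
\]
where $R_i=R_i^0$ if $T_n\equiv0$, and $R_i=R_i^\infty$ if $T_n\to\infty$.
\end{lemma}

\pf{}
By \eqref{key} and Proposition \ref{det}, $\|h(D_n)-h(u)\|_{1,*}\to0$. Lemma \ref{noise}(b) allows us to replace $A_{n,i}$ by $A_{n,i}[h(u)]$. The $d$ coordinates are then independent.

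The functions $\psi_n=\psi_0(T_n+\cdot)$ converge boundedly and pointwise to the appropriate $\psi\in\{\psi_0,\psi_\infty\}$. Define measures $\mu_n$ by $\mu_n(x,\infty)=\bar F(n\ell_nx)/\bar F(n\ell_n)$. These tails converge to $x^{-\gamma}$ and obey the bound \eqref{potter}.

\emph{Case $\chi>0$.} Here $R_{n,i}(t)$ is $\chi_n^{-1/2}$ times the integral of $k_t$ against a compensated Poisson measure with intensity $\chi_n\psi_n(s)ds\,\mu_n(dr)$. Let $k=\sum_j\vartheta_jk_{t_j}$ and $\omega(x)=e^{\mathrm ix}-1-\mathrm ix$. Then $\EE\exp\{\mathrm i\sum_j\vartheta_jR_{n,i}(t_j)\}=\exp\{\int J_n\,d\mu_n\}$, where
\[
J_n(r)=\chi_n\int\omega\big(\chi_n^{-1/2}k(s,r)\big)\psi_n(s)\,ds .
\]
The $J_n$ converge uniformly on compact sets to a continuous function $J$. It is given by the same formula with $\chi,\psi$ if $\chi<\infty$, and by $-\frac12\int k^2\psi\,ds$ if $\chi=\infty$. Also $|J_n(r)|\le C\int k^2ds\le Cr(r\wedge1)$. By \eqref{potter}, the $\mu_n$-integral of this bound outside $[\epsilon,1/\epsilon]$ tends to zero with $\epsilon$, uniformly in $n$. Thus $\int J_n\,d\mu_n\to\int J\,d\mu$, and the finite-dimensional distributions converge. Tightness follows from \eqref{incr} and Kolmogorov's criterion.

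\emph{Case $\chi=0$.} Here $R_{n,i}(t)$ is the integral of $\ell_n^{-1}k_t(s,\ell_nx)$ against a compensated Poisson measure with intensity $\psi_n(s)ds\,\mu_n(dx)$. By Lemma \ref{noise}(c), the part with $x\le\epsilon$ tends to zero in the uniform norm as $\epsilon\to0$, in probability and uniformly in $n$. The same holds for the limit process by Doob's inequality. It therefore suffices to treat the part with $x>\epsilon$.

This part is $P_{n,i}-\EE P_{n,i}$, where the uncompensated integral $P_{n,i}$ is nondecreasing in $t$. We have
\[
\int\big|\ell_n^{-1}k_t(s,\ell_nx)-k_t^0(s,x)\big|\,ds\le2x(\ell_nx\wedge|t|),
\]
and the $\mu_n$-integral of the right side over $(\epsilon,\infty)$ tends to zero by \eqref{potter}. So at fixed times we may replace the kernel by $k^0_t$, with an error tending to zero in $L^1$. It follows that the finite-dimensional distributions and the means of $P_{n,i}$ converge to those of the compound Poisson process with jump intensity $\psi(s)ds\,1_{\{x>\epsilon\}}\mu(dx)$.

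For monotone paths, convergence on a dense set containing the endpoints implies $M_1$ convergence \cite[Corollary 12.5.1]{W}. Applying Skorohod's representation to the values on a countable such set, we get joint $M_1$ convergence of the $P_{n,i}$ and their average. The means are monotone and have a continuous limit, so they converge uniformly. Subtracting them completes the proof. \done

\pf{ of Proposition \ref{center}}
Put $\delta_n=n^{2-\beta}$, $v_n=u_n-u$, $e_n=v_n-\delta_nV$ and $\mathcal J\phi(s)=\int_0^s(\theta(s-v))^{2-\beta}\phi(v)\,dv$. The kernel of $G_n$ is now $(1+n\theta v)^{2-\beta}$, which is at most $\delta_n(\theta v)^{2-\beta}$. So Gronwall's lemma gives $|v_n(s)|\le C\delta_ns^{3-\beta}$ on $[0,t]$. From \eqref{Udec},
\begin{equation}\label{en}
e_n(s)-\int_0^sh'(u)e_n\,dv=I_1(s)-I_2(s)+I_3(s),
\end{equation}
where
\[
I_1=(\delta_n\mathcal J-G_n)[h(u)],\qquad I_2=G_n[h(u_n)-h(u)],
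\]
and $I_3(s)=\int_0^s(h(u_n)-h(u)-h'(u)v_n)\,dv$. The function $x^{2-\beta}-(1+x)^{2-\beta}$ is positive and has integral $1/(3-\beta)$ over $(0,\infty)$. Hence
\[
0\le I_1\le C/n,\qquad nI_1(s)\to\frac{h(u(s))}{\theta(3-\beta)}\quad(s>0).
\]
Also $|I_2(s)|\le C\delta_n^2s^{6-2\beta}$ and $|I_3(s)|\le C\delta_n^2s^{7-2\beta}$. Gronwall's lemma yields $\sup_{[0,t]}|e_n|\le C(n^{-1}+\delta_n^2)$, which is the upper bound.

In particular $v_n/\delta_n\to V$ uniformly, so $I_2(s)/\delta_n^2\to\mathcal J[h'(u)V](s)$. As $s\downarrow0$ we have $V(s)\sim-cs^{3-\beta}$, so this limit is at least $cs^{6-2\beta}$ for small $s$. Fix $s>0$ small enough. If $\beta\ge5/2$, then $\delta_n^2\le1/n$, and the right side of \eqref{en} is at least $c/n$ for large $n$. If $\beta<5/2$, it is at most $-c\delta_n^2$ for large $n$. The left side is bounded in absolute value by $C\sup_{[0,t]}|e_n|$, so the lower bound follows.

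Changing the centering adds the deterministic function $e_n/\sigma_n$ to $Z_{n,i}$. If the limit is unchanged, these functions are relatively compact. Any limit point must vanish, since it leaves the law of the centered Gaussian process $Z_i$ invariant. So the limit is unchanged exactly when $e_n/\sigma_n\to0$ locally uniformly, that is, when $(\alpha+\beta-3)/2<\min\{1,2\beta-4\}$. \done

\section{The Moment Stabilization Property}

Lemma \ref{low} controls the lower tail of $D_n$. The next lemma controls the upper tail.

\begin{lemma}\label{up}
Let $k\ge1$ be an integer, $0<\delta<b$, $m_*>0$ and $0<p<k(\gamma-1)$. Then $\sup_t\EE(D_n(t)^+)^p$ is bounded uniformly over those $n$ for which $m_n\ge m_*$ and $k-1\le(b-\delta)dm_n$.
\end{lemma}

\pf{}
Let $k_n=\lfloor(b-\delta)dm_n\rfloor+1\ge k$. Choose $\gamma_1\in(1,\gamma)$ and $\epsilon\in(0,1)$ such that $\vartheta:=(1-\epsilon)(\gamma_1-1)-2\epsilon$ satisfies $k\vartheta>p$. Choose $x_1>0$ with $h(x_1)\le\delta/2$.

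For $T\ge1$ let $I=[t-T,t]$. Let $N_T$ be the number of admitted sessions, over all stations, that are longer than $T^{1-\epsilon}$ and active at some time in $I$. Put
\[
O_T=\osc\big(\bar A_n[h(D_n);(0,T^{1-\epsilon}]],I\big)+\osc\big(G_n[h(D_n)],I\big).
\]

Suppose that $D_n(t)>x_1+x$ with $x\ge1$, and let $s$ be the last time before $t$ at which $D_n=x_1$. Let $T$ be the smallest of $x,2x,4x,\dots$ with $T\ge t-s$. If $N_T<k_n$, the sessions longer than $T^{1-\epsilon}$ add at most $(b-\delta)(t-s)$ to $\bar A_n(t)-\bar A_n(s)$, because their compensator is nondecreasing. Since $h(D_n)\le\delta/2$ on $[s,t]$, equation \eqref{Ydec} then gives
\[
O_T\ge x+\delta(t-s)/2\ge cT.
\]
Consequently,
\begin{equation}\label{union}
\PP(D_n(t)>x_1+x)\le\sum_{T=2^jx,\ j\ge0}\big(\PP(N_T\ge k_n)+\PP(O_T\ge cT)\big).
\end{equation}
By Lemmas \ref{low}, \ref{memory} and \ref{noise}(d), there is $\rho>0$ such that $\|O_T\|_q\le C_qT^{1-\rho}$ for every $q\ge2$. Hence $\PP(O_T\ge cT)$ decays faster than any power of $T$.

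Viewed as a count of arrivals, $N_T$ has compensator
\[
\Lambda=\frac{d\lambda_n}a\int_0^th(D_n(v))\,\nu_n\{r>T^{1-\epsilon},\ r\ge t-T-v\}\,dv .
\]
We have $r+T\le2T^\epsilon r$ for $r>T^{1-\epsilon}$. Minkowski's inequality and Lemma \ref{low} therefore give
\[
\|\Lambda\|_q\le C_q\,m_nT^\epsilon\,\EE[\tau;\,\tau>nT^{1-\epsilon}]\le C_q\,k_nT^{-\vartheta-\epsilon}.
\]
Thus $\PP(\Lambda>k_nT^{-\vartheta})$ also decays faster than any power of $T$. The exponential supermartingale of a counting process gives $\EE[T^{\vartheta N_T}e^{-(T^\vartheta-1)\Lambda}]\le1$. So, for large $T$,
\[
\PP(N_T\ge k_n,\ \Lambda\le k_nT^{-\vartheta})\le(eT^{-\vartheta})^{k_n}\le(eT^{-\vartheta})^{k}.
\]
The sum in \eqref{union} is therefore at most $Cx^{-k\vartheta}$ for large $x$, uniformly in $n$ and $t$. \done

\pf{ of Theorem \ref{mom}}
(a) Choose an admissible $p'>p$, and define $q$ by $1/q+1/p'=1/p$. Apply Lemma \ref{up} with $\delta=b/2$ and $k$ large. Together with Lemma \ref{low} and Proposition \ref{det}, it gives $\|z_n\|_{q,*}\le C$ for large $n$. By H\"older's inequality and Theorem \ref{lln},
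\[
\|z_n(t)\|_p\le\big\||z_n(t)|\wedge1\big\|_p+\|z_n(t)\|_q\,\PP(|z_n(t)|>1)^{1/p'}\le C\sigma_n .
\]

(b) Let $k=\lceil c_n\rceil$. Since $k-1<bdm_n$, finiteness follows from Lemma \ref{low} and from Lemma \ref{up} with a small $\delta$.

Now suppose that $k-1<c_n<k$, and choose $\epsilon>0$ with $k(1-\epsilon)>c_n$. Let $s_j$ and $r_j$ be the arrival time and length of the $j$th admitted session, counted over all stations. Then
\[
dm_nD_n(t)=\sum_j r_j\wedge(t-s_j)^+-c_nt .
\]
Put $\delta=\epsilon(c_n-k+1)/2$ and $J=\lfloor n\delta t/(2a)\rfloor$. Let $E_t$ be the event that exactly $k$ of $r_1,\dots,r_J$ exceed $t$ and the others have sum at most $\delta t$. The $r_j$ are i.i.d.\ with mean $a/n$. By the law of large numbers,
\[
\PP(E_t)\sim\tbinom Jk\bar F(nt)^k\ge c\,(t\bar F(t))^k\qquad(t\to\infty).
\]
On $E_t$, if the last of these $k$ sessions has not arrived by time $\epsilon t$, then
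\[
dm_nD_n(\epsilon t)\le(k-1)\epsilon t+\delta t-c_n\epsilon t=-\delta t .
\]
By \eqref{lowtail}, this has exponentially small probability. If it has arrived, then $dm_nD_n(t)\ge(k(1-\epsilon)-c_n)t$. Hence $\EE|D_n(t)|^p\ge ct^p(t\bar F(t))^k$ for large $t$. This tends to infinity when $p>k(\gamma-1)$. \done

\section{Ornstein-Uhlenbeck Limit and Steady State}

\pf{ of Theorem \ref{ou}(a)}
Let $\zeta_n=\bar Z_n(T_n+\cdot)$ and fix $M$. On $[-M,M]$, $h'(u(T_n+\cdot))\to-\kappa$ uniformly. By \eqref{lin} and Lemma \ref{rem}, uniformly on this interval,
\[
\zeta_n(t)=\zeta_n(-M)+\bar R_n(t)-\bar R_n(-M)-\kappa\int_{-M}^t\zeta_n(s)\,ds+o_P(1).
\]
Solving this equation gives $\zeta_n(t)=e^{-\kappa(t+M)}\zeta_n(-M)+\Phi_M\bar R_n(t)+o_P(1)$, where
\[
\Phi_Mx(t)=x(t)-e^{-\kappa(t+M)}x(-M)-\kappa\int_{-M}^te^{-\kappa(t-s)}x(s)\,ds .
\]
As in the proof of Theorem \ref{clt}, Lemma \ref{noiseconv} implies $\Phi_M\bar R_n\Rightarrow\Phi_M\bar R^\infty$. Theorem \ref{lln} gives, for every $\epsilon>0$,
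\[
\limsup_{n\to\infty}\PP\big(e^{-\kappa M}|\zeta_n(-M)|>\epsilon\big)\le C(\epsilon e^{\kappa M})^{-p},
\]
with $C$ independent of $M$. Also,
\[
\sup_{t\ge0}|\Phi_M\bar R^\infty(t)-Z_\infty(t)|\le e^{-\kappa M}|\bar R^\infty(-M)|+\kappa\int_{-\infty}^{-M}e^{\kappa s}|\bar R^\infty(s)|\,ds,
\]
which tends to zero in $L^1$ as $M\to\infty$. Letting $n\to\infty$ and then $M\to\infty$ proves (a). \done

\pf{ of Theorem \ref{ou}(b)}
Fix $n$. The system returns to its initial state whenever $D_n=0$ and no session is active. These times form a renewal process, which a priori may terminate. Let $S$ be the first positive one. If $S<\infty$, then $c_nS=r_1+\dots+r_j$ for some $j\ge1$. Each of these sums has a density, so the law of $S$ on $(0,\infty)$ is absolutely continuous.

We show that $\EE S<\infty$. By Lemma \ref{low} and Lemma \ref{up} with $k=1$, the family $\{D_n(t)\}_{t\ge0}$ is tight. By Lemma \ref{low}, the expected number of sessions active at time $t$ with remaining length greater than $B\ge0$ is at most $C\int_B^\infty\bar F(nv)\,dv$. So we can choose $B\ge1$, with $\nu_n[B,2B]>0$, such that for every $t$ the following event $E_t$ has probability at least $1/2$: $|D_n(t)|\le B$, at most $B$ sessions are active at time $t$, and all of them end by time $t+B$.

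Choose an integer $k$ with $kB/(dm_n)>B+b(1+2B)$, and put
\[
B_1=B+\frac{B^2+2kB}{dm_n},\qquad B_2=1+2B+\frac{B_1}b .
\]
Let $E_t'$ be the event that $\sum_i\xi_{n,i}$ has exactly $k$ points with $s\in(t,t+B_2]$ and $y\le h(-B-bB_2)$, and that all of them lie in $(t,t+1]\times(0,h(B_1)]\times[B,2B]$. This event is independent of $E_t$, and its probability is a positive constant.

On $E_t\cap E_t'$ we have $-B-bB_2\le D_n\le B_1$ throughout $[t,t+B_2]$, and exactly these $k$ points are admitted there. All sessions end by time $t+1+2B$. By the choice of $k$, $D_n>0$ when the last one ends. Then $D_n$ decreases at rate $b$ and reaches zero by time $t+B_2$. Thus every interval $(t,t+B_2]$ contains a renewal with probability bounded below. The renewal function grows at least linearly, and so $\EE S<\infty$.

A regenerative process whose cycle length is absolutely continuous with finite mean has a stationary version, to which its shifts converge in total variation \cite[Chapter 10, Section 3]{T}. This gives $D_n^*$.

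For large $n$, choose $T_n\ge n$ so large that the laws of $D_n(T_n+\cdot)$ and $D_n^*$ are within $1/n$ in total variation and $\sup_{t\ge T_n}|u_n(t)-K|\le\sigma_n/n$. The latter is possible by Proposition \ref{det}. The second assertion now follows from (a). \done

\pf{ of Theorem \ref{ou}(c)}
Theorem \ref{mom}(a) with $p=4$ bounds the fourth moments of $\bar Z_n(T_n)$ for large $n$. By Fatou's lemma and Proposition \ref{det}, it also bounds those of $\sigma_n^{-1}(D_n^*(0)-K)$. Hence both second moments converge to $\EE Z_\infty(0)^2$. Now $Z_\infty(0)$ is the average of $d$ independent integrals of the kernel $\int_{-\infty}^0e^{\kappa v}1_{[s,s+r]}(v)\,dv$. Since $\int(r-x)^+\mu(dr)=x^{1-\gamma}/(\gamma-1)$,
\[
\EE Z_\infty(0)^2=\frac b{ad(\gamma-1)}\int_0^\infty\!\!\int_0^\infty e^{-\kappa(v+v')}|v-v'|^{1-\gamma}\,dv\,dv'.
\]
The double integral equals $\Gamma(2-\gamma)\kappa^{\gamma-3}$. \done

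\appendix
\section{Auxiliary Results}

For any $1<\gamma_1<\gamma<\gamma_2<2$, Potter's bounds \cite[Theorem 1.5.6]{BGT} and $\bar F\le1$ give
\begin{equation}\label{potter}
\frac{\bar F(yx)}{\bar F(y)}\le C(x^{-\gamma_1}+x^{-\gamma_2}),\qquad \bar F(x)\le Cx^{-\gamma_1},\qquad y\ge1,\ x>0.
\end{equation}
We also use the elementary inequality
\begin{equation}\label{dyadic}
[w]_t\le\sum_{j\ge0}2^{1-j}\osc(w,[t-2^j,t]).
\end{equation}

\begin{lemma}\label{comp}
Let $w$ be continuous with $w(0)=0$, and let $z(t)=\int_0^t\Delta(s)\,ds+w(t)$. If $\sgn(z)\Delta\le-c(|z|\wedge1)$ for some $c>0$, then $|z(t)|\wedge1\le(1+1/c)[w]_t$.
\end{lemma}

\pf{}
Let $\epsilon=[w]_t/c$. We may assume that $\epsilon\le1$ and, by symmetry, that $z(t)>\epsilon$. If $s$ is the last time before $t$ at which $z=\epsilon$, then
\[
z(t)\le\epsilon-c\epsilon(t-s)+[w]_t(1+t-s)=\epsilon+[w]_t .
\]
\done

\begin{lemma}\label{memory}
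Let $p>1$ and $0<\rho<\min\{1-1/p,\gamma-1\}$. For every measurable process $\phi$, every $n$ and every interval $I$,
\[
\|\osc(G_n\phi,I)\|_p\le Cn^{-\rho}|I|^{1-\rho}\|\phi\|_{p,*},\qquad \|[G_n\phi]_t\|_p\le Cn^{-\rho}\|\phi\|_{p,*}.
\]
\end{lemma}

\pf{}
The function $G_n\phi$ is the average of $S_v(t)=\int_{t-v}^t\phi(s)\,ds$ over the law of $v=\eta/n$. If $v\ge|I|$, then $\osc(S_v,I)\le\int_I|\phi|+\int_{I-v}|\phi|$, which has norm at most $2|I|\,\|\phi\|_{p,*}$. If $v<|I|$, cover $I\cup(I-v)$ by at most $3|I|/v$ consecutive intervals $I_j$ of length $v$. Then $\osc(S_v,I)\le4\max_j\int_{I_j}|\phi|$, which has norm at most $4(3|I|/v)^{1/p}v\,\|\phi\|_{p,*}$.

In both cases the norm is at most $Cv^\rho|I|^{1-\rho}\|\phi\|_{p,*}$. Since $\EE\eta^\rho<\infty$, Minkowski's inequality gives the first bound. The second follows from \eqref{dyadic}. \done

\begin{lemma}\label{noise}
Let $\phi,\phi'\ge0$ be locally bounded predictable processes, $|I|\ge1$, $0<\epsilon<1$, and let $p$ be admissible. In (a)--(c), $n$ is large. The constants depend on $\phi$ only through the stated bounds.

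(a) If $\|\phi\|_{p,*}\le C_0$, then $\|\osc(A_{n,i}[\phi],I)\|_p\le C\sigma_n|I|^{1-\rho}$ for some $\rho>0$.

(b) If $\|\phi-\phi'\|_{1,*}\le\Lambda\le1$, then $\|\osc(A_{n,i}[\phi]-A_{n,i}[\phi'],I)\|_1\le C\sigma_n\Lambda^{1/2}|I|$.

(c) If $\chi=0$ and $\|\phi\|_{1,*}\le C_0$, then
\[
\|\osc(A_{n,i}[\phi;(0,\epsilon\ell_n]],I)\|_p\le C\sigma_n|I|^{1/2}\epsilon^{1-\gamma_2/2}.
\]

(d) If $q\ge2$, $\|\phi\|_{q,*}\le C_0$ and $m_n\ge m_*>0$, then, with $\rho=\min\{\epsilon,(\gamma_1-1)/2\}$,
\[
\|\osc(A_{n,i}[\phi;(0,|I|^{1-\epsilon}]],I)\|_q\le C|I|^{1-\rho}.
\]
\end{lemma}

\pf{}
We use Kunita's inequality \cite[Theorem 4.4.23]{A}. For a compensated Poisson measure with intensity $\pi$, a predictable integrand $H$ and $q\ge2$, it bounds the $q$th moment of the supremum of the integral by $C\EE(\int H^2d\pi)^{q/2}+C\EE\int|H|^qd\pi$.

\emph{Parts (a) and (b) for $\chi>0$.} The increment of $m_nA_{n,i}[\phi]$ over $[t,t+T]$ has kernel $k(s,r)=|[s,s+r]\cap[t,t+T]|$. Here $k\le r\wedge T$ and $\int k\,ds=rT$. For $q\ge2$, \eqref{potter} gives
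\begin{align*}
\lambda_n\iint k^q\,ds\,\nu_n(dr)&\le2\lambda_nT^{q-1}\int_0^\infty(r\wedge T)\bar F(nr)\,dr\\
&\le C\chi_n\big(T^{q+1-\gamma_1}+T^{q+1-\gamma_2}\big).
\end{align*}
Use this with $q=2$ and $q=p$, and note that $\chi_n\le C\chi_n^{p/2}$. The inequalities of Kunita and Minkowski yield
\begin{equation}\label{incr}
\EE|A_{n,i}[\phi](t+T)-A_{n,i}[\phi](t)|^p\le C\sigma_n^p\big(T^{3-\gamma_2}+T^{p+1-\gamma_1}\big).
\end{equation}
Both exponents exceed one. Chaining over the dyadic subintervals of $I$ therefore gives (a), with $\rho=(\gamma_1-1)/p$. For the difference in (b), the isometry gives \eqref{incr} with $p=2$ and an extra factor $\Lambda$, and the same chaining applies.

\emph{The remaining parts.} Let $A$ be any of the processes in the statement. Let $M_v(t)$ be the compensated number of its points with $s\le t$ and $r>v$, counted with signs in case (b). Each $M_v$ is a martingale with jumps $\pm1$. Since $r\wedge(t-s)^+=\int_0^\infty1_{\{r>v,\ s\le t-v\}}dv$, we have $A(t)=m_n^{-1}\int_0^\infty M_v(t-v)\,dv$. Hence
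\begin{equation}\label{layer}
\osc(A,I)\le\frac1{m_n}\int_0^\infty\osc(M_v,I-v)\,dv .
\end{equation}

Let $\chi=0$, take $\gamma_1>p$, and put $\Lambda=C_0$ in cases (a) and (c). The number $N$ of jumps of $M_v$ in $I-v$ has mean at most $\pi_v=\Lambda|I|\lambda_n\bar F(nv)/a$. Since $N$ is an integer and $p<2$, we have $\EE N^{p/2}\le\min\{\pi_v^{p/2},\pi_v\}$. The Burkholder-Davis-Gundy inequality gives
\[
\|\osc(M_v,I-v)\|_p\le C\min\{\pi_v^{1/2},\pi_v^{1/p}\}.
\]
By \eqref{potter}, $\pi_{\ell_nx}\le C\Lambda|I|(x^{-\gamma_1}+x^{-\gamma_2})$. Substituting $v=\ell_nx$ in \eqref{layer} and using $p<\gamma_1<\gamma_2<2$, we obtain
\[
\|\osc(A,I)\|_p\le C\sigma_n\big((\Lambda|I|)^{1/\gamma_1}+(\Lambda|I|)^{1/\gamma_2}\big).
\]
This proves (a) and (b). In (c) only $x\le\epsilon$ contributes, and the bound $\pi_v^{1/2}$ gives the claim.

In (d) only $v\le|I|^{1-\epsilon}$ contributes. Kunita's inequality gives
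\[
\|\osc(M_v,I-v)\|_q\le C\big(1+(|I|\lambda_n\bar F(nv))^{1/2}\big).
\]
Moreover $\lambda_n\bar F(nv)\le Cm_nv^{-\gamma_1}$ by \eqref{potter}. So the right side of \eqref{layer} has $L^q$ norm at most $C(|I|^{1-\epsilon}+|I|^{(3-\gamma_1)/2})$. \done

\end{document}
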